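\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{One-sided continuity of energy in the Camassa-Holm equation\\ by use of difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jamr\'oz proved that in any finite-energy weak solution of the Camassa-Holm equation the densities $(u_x^+)^2$ and $(u_x^-)^2$ are weakly continuous in time from the left and from the right, respectively, and have locally bounded variation. We give a short proof, which consists of one identity for the difference quotients of $u$ and one integration by parts. It uses no characteristics, commutator estimates or truncations. We also show that the Lipschitz condition on the test function in the bounded variation statement, which Jamr\'oz added in a later paper, cannot be weakened to continuity.
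\end{abstract}
{\bf MSC Classification 2010:} 35L65, 37K10

\section{Introduction}
\label{Sec_Intro}
The Camassa-Holm equation \cite{CH},
\begin{equation*}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},
\end{equation*}
governs the velocity $u(t,x)$ of unidirectional waves on shallow water. Its smooth solutions may break, in the sense that the slope becomes unbounded while $u$ stays bounded \cite{CE}. Past the breaking time one works with the nonlocal form
\begin{equation}
\label{Eq_CH}
u_t+uu_x+P_x=0,\qquad P=\tfrac12e^{-|x|}*\left(u^2+\tfrac12u_x^2\right),
\end{equation}
which requires only $u(t,\cdot)\in H^1(\R)$. Xin and Zhang \cite{XZ} showed that every initial datum in $H^1(\R)$ gives rise to a global weak solution (see Definition \ref{Def_Weak}). Such solutions are not unique. The conservative and dissipative ones were constructed by Bressan and Constantin \cite{BC,BC2}, and uniqueness within these classes is the subject of \cite{BCZ,JU,Gru}.

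A general weak solution can lose or gain energy. Write $f^\pm:=\max(\pm f,0)$. Jamr\'oz \cite{J} discovered that, without any admissibility condition, $t\mapsto(u_x^+)^2$ is weakly left-continuous with right limits, $t\mapsto(u_x^-)^2$ is weakly right-continuous with left limits, and both have locally bounded variation. The jumps of these two functions are the measures of accretion and dissipation studied in \cite{JM}.

The proof in \cite{J}, which is the only one we know of, extends the method of nonunique characteristics developed for the Hunter-Saxton equation by Dafermos \cite{Daf} and by Cie\'slak and Jamr\'oz \cite{CJ}. A Vitali covering argument singles out characteristics along which difference quotients stay bounded. An ordinary differential equation for $u_x$ is derived on them, and the energy is followed through a Lebesgue-Stieltjes change of variables, with separate estimates on the exceptional sets. Another natural route would be to renormalize the equation for $u_x$, as in \cite{XZ}. That requires mollification, the DiPerna-Lions commutator lemma \cite{DL} and a truncation of the square.

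Our proof needs none of these tools. We keep the step $h$ of the difference quotient $(u(t,x+h)-u(t,x))/h$ as a third independent variable. The square of the positive part of this quotient satisfies an exact balance law in $(t,x,h)$, and the terms of this law which the energy does not control have a favourable sign.

Several ingredients have earlier sources. The balance law is a version, for the positive part, of the modified K\'arm\'an-Howarth-Monin identity of Goldman, Josien and Otto \cite{GJO} for the forced Burgers equation, which in turn reinterprets work of Golse and Perthame \cite{GP}. Combining difference quotients with the Cauchy-Schwarz inequality goes back, along pairs of characteristics, to \cite{Daf,CJ}. The almost monotonicity of the positive part of the energy and the use of time reversal are in \cite{J}. A K\'arm\'an-Howarth-Monin relation for the total energy of a Camassa-Holm system, under additional integrability assumptions, appears in \cite{LS}. Our contribution is the observation that the Camassa-Holm pressure compensates the cubic term of the identity from \cite{GJO} with exactly the constant needed, so that averaging with respect to $dh/h$ yields the theorem.

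\section{Main results}
\begin{definition}[Weak solutions]
\label{Def_Weak}
By a weak solution we mean a function
$$u\in C([0,\infty)\times\R)\cap L^\infty([0,\infty),H^1(\R))$$
which satisfies \eqref{Eq_CH} in distributions. We set $M:=\|u\|_{L^\infty([0,\infty),H^1(\R))}$. A characteristic of $u$ is any $C^1$ solution of $\dot\alpha(t)=u(t,\alpha(t))$.
\end{definition}

For $\phi\in C_c(\R)$ let
$$E^\pm_\phi(t):=\int_\R\phi(x)\,(u_x^\pm(t,x))^2dx.$$
The following is the main theorem of \cite{J} (Theorem 2.9 there), with an explicit constant.

\begin{theorem}
\label{Th_main}
Let $u$ be a weak solution and let $\phi\in C_c(\R)$ be nonnegative.
\begin{enumerate}
\item[i)] $E^+_\phi$ is left-continuous at every $t_0>0$ and has a right limit at every $t_0\ge0$. $E^-_\phi$ is right-continuous at every $t_0\ge0$ and has a left limit at every $t_0>0$. These limits define bounded linear functionals on $C_c(\R)$.
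\item[ii)] If $\phi$ is Lipschitz continuous and $C_\phi:=M^3(4\sup\phi+\Lip\phi)$, then $E^+_\phi(t)+C_\phi t$ is nondecreasing and $E^-_\phi(t)-C_\phi t$ is nonincreasing. In particular, $E^\pm_\phi$ have locally bounded variation on $[0,\infty)$.
\end{enumerate}
\end{theorem}

One difference from the wording of \cite{J} must be pointed out. Bounded variation is asserted there for every nonnegative $\phi\in C_c(\R)$, but the proof uses $\Lip\phi$. Jamr\'oz noted this in \cite[Remark 2.7]{JM} and restated the result for Lipschitz $\phi$ in \cite[Theorem 2.4]{JM}. Theorem \ref{Th_main} contains the whole of that corrected statement, and Proposition \ref{Prop_counter} below shows that the uncorrected assertion is false.

The same method gives the results of \cite[Theorems 2.6--2.8]{J} on the energy between two characteristics.

\begin{theorem}
\label{Th_char}
Let $\alpha,\beta$ be arbitrary characteristics of a weak solution $u$, defined on a common time interval, and let
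$$G^\pm(t):=\int_{[\alpha(t),\beta(t)]}(u_x^\pm(t,x))^2dx,$$
the interval being empty if $\alpha(t)>\beta(t)$. Then $G^+(t)+4M^3t$ is nondecreasing and left-continuous, and $G^-(t)-4M^3t$ is nonincreasing and right-continuous. In particular, $G^\pm$ have one-sided limits and locally bounded variation.
\end{theorem}

\begin{proposition}
\label{Prop_counter}
Let $u$ be any weak solution with $u(0,x)=1+x^{3/5}$ for $x\in[0,1]$. Then there is a nonnegative $\phi\in C_c(\R)$ such that $E^+_\phi$ has infinite variation on $[0,1]$.
\end{proposition}

Since $x^{-2/5}\in L^2(0,1)$, there are initial data of this form in $H^1(\R)$. Hence such solutions exist, by the theorem of Xin and Zhang quoted in Section \ref{Sec_Intro}.

\section{Strategy of proof}
For smooth solutions, $(u_x^+)^2$ obeys a balance law in which two terms cubic in $u_x$ cancel. For weak solutions these terms need not be integrable. We get around this in three steps.
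\begin{enumerate}
\item We replace $u_x^+$ by the positive part $w$ of the difference quotient. The cubic terms no longer cancel, but they add up to a nonnegative variance and derivatives of $w^3$ in $x$ and $h$.
\item We integrate over $\delta<h<1$ with the weight $1/h$. The derivative in $h$ leaves one uncontrolled boundary term, at $h=\delta$, and its sign lets us discard it. Dividing by $|\log\delta|$ and letting $\delta\to0$, we find that $E_\phi^+$ is nondecreasing up to a linear function.
\item By convexity $E_\phi^+$ is lower semicontinuous, and a nondecreasing lower semicontinuous function is left-continuous.
\end{enumerate}
Section \ref{Sec_Prel} contains the three lemmas behind these steps, and Section \ref{Sec_Main} concludes the proof of Theorem \ref{Th_main}. Sections \ref{Sec_Char} and \ref{Sec_Counter}, which that proof does not use, treat Theorem \ref{Th_char} and Proposition \ref{Prop_counter}.

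\section{Difference quotients -- preliminary results}
\label{Sec_Prel}
Fix a weak solution $u$. Since $u$ is continuous and balls in $H^1(\R)$ are weakly compact, $\|u(t,\cdot)\|_{H^1}\le M$ for \emph{every} $t$, and $t\mapsto u_x(t,\cdot)$ is weakly continuous in $L^2(\R)$. In particular,
\begin{equation}
\label{Eq_Holder}
|u|\le M,\qquad |u(t,y)-u(t,x)|\le M|y-x|^{1/2}.
\end{equation}
Put $F:=u^2-P$. The definition of $P$ and Young's inequality give
\begin{equation}
\label{Eq_P}
-P_{xx}=\tfrac12u_x^2+F,\qquad \|F(t,\cdot)\|_{L^2}\le2M^2,\qquad |P_x|\le M^2.
\end{equation}
By \eqref{Eq_CH}, $u_t$ is square integrable on bounded subsets of $(0,\infty)\times\R$. Thus $u$ is continuous and of class $H^1$ in $(t,x)$ on bounded rectangles. This justifies the chain rule, the product rule and the integration by parts below, with boundary terms given by pointwise values.

For $h>0$ write $\av{f}(x):=\frac1h\int_x^{x+h}f(y)\,dy$, and define
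$$\omega(t,x,h):=\frac{u(t,x+h)-u(t,x)}{h}=\av{u_x},\qquad w:=\omega^+.$$
For $f\in L^2(\R)$ we have $\|\av f\|_{L^2}\le\|f\|_{L^2}$, and $\av f\to f$ in $L^2(\R)$ as $h\to0$. Hence, for every $t$,
\begin{equation}
\label{Eq_w}
\int_\R w^2dx\le M^2,\qquad w\le\frac{M}{\sqrt h},\qquad w^2\to(u_x^+)^2\ \mbox{ in $L^1(\R)$ as $h\to0$.}
\end{equation}

\begin{lemma}
\label{Lem_identity}
For almost every $(t,x,h)$,
\begin{equation}
\label{Eq_identity}
\partial_t(w^2)+\partial_x(uw^2)+\frac h3(\partial_x+\partial_h)(w^3)
=w\left(\av{u_x^2}-\av{u_x}^2\right)+2w\av F\ \ge\ 2w\av F.
\end{equation}
\end{lemma}
\begin{proof}
Let $v:=u_x(t,x)$ and $v^*:=u_x(t,x+h)$, so that $h\omega_x=v^*-v$ and $h\omega_h=v^*-\omega$. By \eqref{Eq_P}, the difference quotient of equation \eqref{Eq_CH} reads
$$\omega_t+u\omega_x+v^*\omega=\tfrac12\av{u_x^2}+\av F.$$
The functions $(\omega^+)^2$ and $(\omega^+)^3$ are $C^1$ in $\omega$, and $w\omega=w^2$. Therefore
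\begin{align*}
\partial_t(w^2)+\partial_x(uw^2)&=w^2(v-2v^*)+w\av{u_x^2}+2w\av F,\\
\frac h3(\partial_x+\partial_h)(w^3)&=w^2(2v^*-v-\omega).
\end{align*}
Add these two lines and use $w^2\omega=w\av{u_x}^2$. The inequality in \eqref{Eq_identity} is Cauchy-Schwarz.
\end{proof}

\begin{lemma}
\label{Lem_average}
Let $0\le t_1<t_2$ and $0<\delta<1$. Let $\chi(t,x,h)\ge0$ be a compactly supported Lipschitz function on $[t_1,t_2]\times\R\times[0,1]$, and set
$$D(h):=\left[\int_\R\chi w^2dx\right]_{t=t_1}^{t=t_2},\qquad
R:=(\chi_t+u\chi_x)w^2+\frac h3(\chi_x+\chi_h)w^3.$$
If $\int_\R R\,dx\ge-K$ for almost every $(t,h)\in(t_1,t_2)\times(\delta,1)$, then
\begin{equation}
\label{Eq_average}
\frac1{|\log\delta|}\int_\delta^1D(h)\frac{dh}h\ \ge\ -(t_2-t_1)\left(K+\Big(4+\frac1{3|\log\delta|}\Big)M^3\sup\chi\right).
\end{equation}
\end{lemma}
\begin{proof}
Multiply \eqref{Eq_identity} by $\chi/h$ and integrate by parts over $(t_1,t_2)\times\R\times(\delta,1)$:
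$$\int_\delta^1D(h)\frac{dh}h+\frac13\int_{t_1}^{t_2}\!\!\int_\R\big[\chi w^3\big]_{h=\delta}^{h=1}\,dx\,dt
\ \ge\ \int_\delta^1\!\!\int_{t_1}^{t_2}\!\!\int_\R\big(R+2\chi w\av F\big)\,dx\,dt\,\frac{dh}h.$$
Since $\chi w^3\ge0$, dropping the term at $h=\delta$ only increases the left-hand side. At $h=1$ we have $\int\chi w^3dx\le M^3\sup\chi$ by \eqref{Eq_w}. Finally, $\int2\chi w|\av F|\,dx\le4M^3\sup\chi$ by \eqref{Eq_P} and \eqref{Eq_w}. Dividing by $|\log\delta|$ gives \eqref{Eq_average}.
\end{proof}

\begin{lemma}
\label{Lem_lsc}
Let $\rho(t,x)\ge0$ be bounded and measurable in $x$, and suppose that $\rho(t,\cdot)\to\rho(t_0,\cdot)$ almost everywhere as $t\to t_0$. Then $t\mapsto\int_\R\rho\,(u_x^+)^2dx$ is lower semicontinuous at $t_0$.
\end{lemma}
\begin{proof}
Let $g:=u_x^+(t_0,\cdot)$. Then $(u_x^+)^2\ge2gu_x-g^2$, with equality at $t=t_0$. The function $t\mapsto\int\rho\,(2gu_x-g^2)\,dx$ is continuous at $t_0$, because $\rho g$ converges strongly and $u_x$ weakly in $L^2(\R)$.
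\end{proof}

\section{Proof of Theorem \ref{Th_main}}
\label{Sec_Main}
\noindent{\bf Positive slopes.}
Let $\phi$ be Lipschitz and take $\chi=\phi(x)$ in Lemma \ref{Lem_average}. Then $R=\phi'\,(u+\frac h3w)\,w^2$. The number $u+\frac h3w$ lies between $u(t,x)$ and $u(t,x+h)$, so we may take $K=M^3\Lip\phi$. By \eqref{Eq_w}, $D(h)$ is bounded and tends to $E_\phi^+(t_2)-E_\phi^+(t_1)$ as $h\to0$. Its mean value on the left of \eqref{Eq_average} therefore has the same limit as $\delta\to0$, and we obtain
$$E_\phi^+(t_2)-E_\phi^+(t_1)\ge-C_\phi(t_2-t_1)\qquad\mbox{for all }0\le t_1<t_2.$$
Thus $E_\phi^+(t)+C_\phi t$ is nondecreasing, and in particular it has right limits. By Lemma \ref{Lem_lsc} it is also lower semicontinuous, hence left-continuous.

\medskip
\noindent{\bf Negative slopes.}
For any $T>0$ the function $\tilde u(t,x):=-u(T-t,x)$ solves \eqref{Eq_CH} on $[0,T]$, and $\tilde u_x^+(t,\cdot)=u_x^-(T-t,\cdot)$. The argument above is local in time, so it applies to $\tilde u$. It shows that $E_\phi^-(t)-C_\phi t$ is nonincreasing and right-continuous on $[0,T)$. This proves ii), as well as the one-sided continuity and the existence of limits for Lipschitz $\phi$.

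\medskip
\noindent{\bf Continuous test functions.}
The maps $\phi\mapsto E_\phi^\pm(t)$ are linear, and $|E^\pm_\phi(t)|\le M^2\sup|\phi|$ for all $t$. Every nonnegative $\phi\in C_c(\R)$ is a uniform limit of nonnegative Lipschitz functions $\phi_k\in C_c(\R)$, and then $E^\pm_{\phi_k}\to E^\pm_\phi$ uniformly in $t$. One-sided continuity and the existence of one-sided limits are preserved by uniform convergence, and they extend to signed $\phi=\phi^+-\phi^-$. The limits are linear in $\phi$ and bounded by $M^2\sup|\phi|$. This proves i). \qed

\section{Proof of Theorem \ref{Th_char}}
\label{Sec_Char}
Only the test function changes. For $\epsilon>0$ let $\theta(z):=\min(z^+/\epsilon,1)$ and take
$$\chi=AB,\qquad A:=\theta(x-\alpha(t)),\qquad B:=\theta(\beta(t)-x-h).$$
Denote by $A',B'$ the same expressions with $\theta'$ in place of $\theta$. We have $\chi_x+\chi_h=A'B-2AB'$, and $u(t,x)=u(t,x+h)-hw$ wherever $w>0$. Since $\alpha$ and $\beta$ are characteristics, it follows that
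$$R=A'Bw^2\Big(u(t,x)-u(t,\alpha(t))+\frac h3w\Big)+AB'w^2\Big(u(t,\beta(t))-u(t,x+h)+\frac h3w\Big).$$
By \eqref{Eq_Holder}, the first bracket is at least $-M\sqrt\epsilon$ where $A'\ne0$, and so is the second where $B'\ne0$. Moreover, $A',B'\ge0$ have integral $1$ in $x$, and $w^2\le M^2/\delta$ for $h>\delta$. Hence \eqref{Eq_average} holds with $K=2M^3\sqrt\epsilon/\delta$ and $\sup\chi\le1$.

Let first $\epsilon\to0$. By dominated convergence, \eqref{Eq_average} holds with $K=0$, with $1$ in place of $\sup\chi$, and with
$$D(h)=\left[\int_{[\alpha(t),\beta(t)-h]}w^2dx\right]_{t=t_1}^{t=t_2}.$$
By \eqref{Eq_w}, this function is bounded and tends to $G^+(t_2)-G^+(t_1)$ as $h\to0$. Letting $\delta\to0$ we get $G^+(t_2)-G^+(t_1)\ge-4M^3(t_2-t_1)$. Lemma \ref{Lem_lsc} with $\rho(t,\cdot)=\mathbf 1_{[\alpha(t),\beta(t)]}$ then gives left continuity. The claims about $G^-$ follow by applying this to $\tilde u$ and its characteristics $\alpha(T-t)$, $\beta(T-t)$. \qed

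\section{Proof of Proposition \ref{Prop_counter}}
\label{Sec_Counter}
We show that a narrow packet of energy travels with speed close to $1$, and we let it pass through a test function made of many thin spikes. Throughout, $n$ is a sufficiently large integer.

\medskip
\noindent{\bf The packet.}
By Peano's theorem there are characteristics with $\alpha(0)=0$ and $\beta(0)=n^{-4}$. For them $G^+(0)=\frac95n^{-4/5}$, so Theorem \ref{Th_char} gives
\begin{equation}
\label{Eq_packet}
G^+(t)\ge\tfrac95n^{-4/5}-4M^3n^{-2}\ge n^{-4/5}\qquad\mbox{for }0\le t\le n^{-2}.
\end{equation}
In particular $\ell:=\beta-\alpha$ is positive on $[0,n^{-2}]$. By \eqref{Eq_Holder} we have $\dot\ell\le M\sqrt\ell$, so on this interval
$$\ell\le d:=(1+M)^2n^{-4}.$$
Since $u$ is bounded and continuous and $u(0,0)=1$, we also have $\dot\alpha\ge\frac12$ and $[\alpha(t),\beta(t)]\subset[0,1]$ there.

\medskip
\noindent{\bf The test functions.}
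Let $X$ be the Banach space of continuous functions on $\R$ supported in $[-1,2]$, with the supremum norm. Fix $\kappa\in X$ with $0\le\kappa\le1$ and $\kappa=1$ on $[0,1]$. Put $\lambda:=\frac12n^{-3}$ and
$$\phi_y(x):=\kappa(x)\Big(2-\frac1d\,{\rm dist}(x,y+\lambda\mathbb Z)\Big)^+,\qquad y\in[0,\lambda].$$
Then $0\le\phi_y\le2$. For each $x$, the mean of $\phi_y(x)$ over $y$ is at most $4d/\lambda=8(1+M)^2/n$. Hence, for each $t$, the mean of $E^+_{\phi_y}(t)$ over $y$ is at most $c/n$, where $c:=8M^2(1+M)^2$. With $t_j:=jn^{-3}$, we can therefore choose $y$ such that
$$\sum_{j=0}^{n-1}E^+_{\phi_y}(t_j)\le c.$$
During each interval $[t_j,t_{j+1}]$, $0\le j<n$, the characteristic $\alpha$ advances by at least $\lambda$, so it meets $y+\lambda\mathbb Z$ at some time $s_j$ in that interval. Then $\phi_y\ge1$ on $[\alpha(s_j),\beta(s_j)]$, and \eqref{Eq_packet} gives $E^+_{\phi_y}(s_j)\ge n^{-4/5}$. Consequently,
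$$\Var_{[0,1]}E^+_{\phi_y}\ \ge\ \sum_{j=0}^{n-1}\left(E^+_{\phi_y}(s_j)-E^+_{\phi_y}(t_j)\right)\ \ge\ n^{1/5}-c.$$

\medskip
\noindent{\bf Conclusion.}
The map $\phi\mapsto\Var_{[0,1]}E^+_\phi$ is a supremum of continuous seminorms on $X$, one for each partition of $[0,1]$. We have shown that it is unbounded on the ball of radius $2$. By the uniform boundedness principle it is infinite at some $\phi\in X$, and hence at one of the nonnegative functions $\phi^+$, $\phi^-$. \qed

\begin{thebibliography}{99}

\bibitem{BCZ} A. Bressan, G. Chen, Q. Zhang, Uniqueness of conservative solutions to the Camassa-Holm equation via characteristics, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 25--42.

\bibitem{BC} A. Bressan, A. Constantin, Global conservative solutions of the Camassa-Holm equation, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 215--239.

\bibitem{BC2} A. Bressan, A. Constantin, Global dissipative solutions of the Camassa-Holm equation, \emph{Anal. Appl.} 5 (2007), 1--27.

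\bibitem{CH} R. Camassa, D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CJ} T. Cie\'slak, G. Jamr\'oz, Maximal dissipation in Hunter-Saxton equation for bounded energy initial data, arXiv:1405.7558.

\bibitem{CE} A. Constantin, J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, \emph{Acta Math.} 181 (1998), 229--243.

\bibitem{Daf} C. M. Dafermos, Generalized characteristics and the Hunter-Saxton equation, \emph{J. Hyperbolic Differ. Equ.} 8 (2011), 159--168.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{GJO} M. Goldman, M. Josien, F. Otto, New bounds for the inhomogenous Burgers and the Kuramoto-Sivashinsky equations, arXiv:1503.06059.

\bibitem{GP} F. Golse, B. Perthame, Optimal regularizing effect for scalar conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

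\bibitem{Gru} K. Grunert, Uniqueness of dissipative solutions for the Camassa-Holm equation, arXiv:2311.15344.

\bibitem{J} G. Jamr\'oz, Transfer of energy in Camassa-Holm and related models by use of nonunique characteristics, arXiv:1605.03218.

\bibitem{JU} G. Jamr\'oz, On uniqueness of dissipative solutions of the Camassa-Holm equation, arXiv:1611.00333.

\bibitem{JM} G. Jamr\'oz, On measures of accretion and dissipation for solutions of the Camassa-Holm equation, arXiv:1611.10129.

\bibitem{LS} J. Liu, Z. Sun, Energy conservation of weak solutions and an Onsager-type criterion for the two-component Camassa-Holm system, arXiv:2609.28034.

\bibitem{XZ} Z. Xin, P. Zhang, On the weak solutions to a shallow water equation, \emph{Comm. Pure Appl. Math.} 53 (2000), 1411--1433.

\end{thebibliography}

\end{document}
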